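\documentclass{amsart}
\usepackage{amssymb,hyperref}

\newcommand{\qq}{\mathbb{Q}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\mld}{\operatorname{mld}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\mult}{\operatorname{mult}}

\newtheorem{introthm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[The Optimal Range for Bounding Singular Surfaces]{The Optimal Range for Bounding Singular Surfaces Via Chern Numbers}
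\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all real numbers $\lambda$ for which an upper bound on $\lambda c_2-c_1^2$ confines the $\epsilon$-klt surface pairs of general type with standard coefficients to a bounded family. They form an interval $(3,\lambda(\epsilon))$, where $\lambda(\epsilon)=4+3\epsilon^2+O(\epsilon^3)$ is an explicit finite minimum. The case $\lambda=4$ is a theorem of Moraga. For coefficients in any DCC set we prove log boundedness when $3<\lambda\leq 4+2\epsilon^2$, and the constant $2$ is optimal. We also show that the minimal model program has at most $C\epsilon^{-8}(4c_2-c_1^2)$ steps.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

This article answers the question of which linear inequalities between Chern numbers force singular complex log surfaces of general type to form a bounded family. We do this by finding the sharp relation between the changes of $c_2$ and $c_1^2$ in one step of the minimal model program (MMP).

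By Alexeev~\cite{Ale94}, minimal $\epsilon$-klt surface pairs of general type with bounded volume are log bounded, provided that their coefficients lie in a set satisfying the descending chain condition (DCC). For pairs which are not minimal one must also control the MMP. Moraga~\cite[Theorem 1]{Mor17} did so with Chern numbers: he proved that the $\epsilon$-klt pairs of general type with standard coefficients and $4c_2-c_1^2\leq R$ form a bounded family. He also showed that an upper bound for $c_2$ alone does not suffice~\cite[Example 2.2]{Mor17}.

The number $4$ comes from a refinement of the Bogomolov--Miyaoka--Yau inequality $3c_2\geq c_1^2$ (\cite{Miy77}, \cite{Yau77}). If $K_X+D=P+N$ is the Zariski decomposition, then
\[
c_2(X,D)\geq \tfrac13P^2+\tfrac14N^2 .
\]
This goes back to Miyaoka~\cite{Miy84}, and was extended to log canonical surfaces by Megyesi~\cite{Meg99} and Langer~\cite{Lan01}. Since $3c_2\geq c_1^2$, an upper bound for $\lambda c_2-c_1^2$ with $\lambda>3$ bounds $c_2$ from above, and hence bounds $\lambda'c_2-c_1^2$ for every $\lambda'>\lambda$. So a boundedness theorem becomes stronger as $\lambda$ grows.

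We now state our results. Given $I\subset[0,1]\cap\qq$, let $\mathcal{F}_I(\lambda,R,\epsilon)$ be the class of $2$-dimensional $\epsilon$-klt pairs $(X,D)$ of general type with coefficients in $I$ and
\[
\lambda c_2(X,D)-c_1^2(X,D)\leq R.
\]
We omit $I$ when it is the set of standard coefficients. For real $s,t>0$ with $s+t>1$ put
\[
\phi_{s,t}(p,q)=p+q-(s+t-1)\min\Big\{\frac ps,\frac qt\Big\},\qquad
\mld(s,t)=\min_{p,q\in\zz_{\geq1}}\phi_{s,t}(p,q).
\]
When $s$ and $t$ are integers, $\mld(s,t)$ is the least log discrepancy of the orbifold blow up of $\cc^2$ with weights $(s,t)$. With the convention $\min\emptyset=\infty$, define
\[
\lambda(\epsilon)=\min\left\{\frac{(s+t-1)^2}{st-s-t}\ \middle|\ s,t\in\zz_{\geq1},\ st>s+t,\ \mld(s,t)>\epsilon\right\}.
\]
For each $\epsilon$ this is a finite computation.

\begin{introthm}\label{main}
Let $\epsilon\in(0,1)$ and $\lambda\in\rr$. The class $\mathcal{F}(\lambda,R,\epsilon)$ forms a bounded family for every $R>0$ if and only if
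\[
3<\lambda<\lambda(\epsilon).
\]
Moreover, writing $\Lambda(\epsilon)=(4-\epsilon^2)^2/(4-5\epsilon^2)$, the following hold.
\begin{itemize}
\item[(a)] If $n\geq2$ is an integer and $\epsilon<\frac1n$, then $\Lambda(\epsilon)\leq\lambda(\epsilon)\leq\Lambda(\frac1n)$, with equality on the right when $\epsilon$ is close enough to $\frac1n$. In particular $\lambda(\epsilon)>4$ and $\lambda(\epsilon)=4+3\epsilon^2+O(\epsilon^3)$.
\item[(b)] The function $\lambda(\epsilon)$ equals $7$ on $[\frac12,\frac35)$, $16$ on $[\frac35,\frac23)$, and $\infty$ on $[\frac23,1)$.
\end{itemize}
\end{introthm}

The restriction to standard coefficients can be removed. In that generality $c_2$ is Langer's orbifold Euler number~\cite{Lan03}. Put
\[
\lambda_0(\epsilon)=4+\frac{4\epsilon^2(2-\epsilon)}{(1-\epsilon)^2(2+\epsilon)^2}>4+2\epsilon^2 .
\]

\begin{introthm}\label{dcc}
Let $I$ be a DCC set, $\epsilon\in(0,1)$ and $3<\lambda<\lambda_0(\epsilon)$. Then $\mathcal{F}_I(\lambda,R,\epsilon)$ is log bounded for every $R$. On the other hand, for each small $\epsilon$ there are a finite set $I$, a number $R$ and a number $\lambda=4+2\epsilon^2+O(\epsilon^3)$ for which it is not log bounded.
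\end{introthm}

So the best constant valid for all DCC sets is determined up to $O(\epsilon^3)$. We do not find its exact value.

Moraga's proof gives some bound, in terms of $R$ and $\epsilon$, for the length of the MMP. We obtain one which is linear in $R$ and polynomial in $1/\epsilon$.

\begin{introthm}\label{steps}
For each DCC set $I$ there is a constant $C$ with the following property. If $(X,D)$ is an $\epsilon$-klt pair of general type with coefficients in $I$, then the minimal resolution of $X$ has Picard number at most
\[
C\epsilon^{-8}\big(4c_2(X,D)-c_1^2(X,D)\big).
\]
The same bound holds for the number of steps of the MMP of $(X,D)$.
\end{introthm}

Blowing up smooth points shows that the linear growth is optimal. We make no such claim for the exponent $8$. All three theorems rest on the following sharpening of Miyaoka's inequality.

\begin{introthm}\label{miyaoka}
Let $(X,D)$ be an $\epsilon$-klt pair of general type, and let $K_X+D=P+N$ be the Zariski decomposition. Then
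\[
c_2(X,D)\geq\frac13P^2+\frac1{\lambda_0(\epsilon)}N^2 .
\]
If $D$ has standard coefficients, then $\lambda_0(\epsilon)$ may be replaced by $\lambda(\epsilon)$.
\end{introthm}

To prove it, we attach an ideal to each divisorial contraction. By a theorem of Kawakita~\cite{Kaw17}, its log canonical threshold is computed by a monomial valuation on a smooth cover. The $\epsilon$-klt condition then says that a certain parallelogram has no nonzero lattice points, and Minkowski's theorem turns out to be sharp for it. The Picard number is bounded by a separate argument, which does not involve $c_2$.

Several ideas come from earlier work. The boundedness of the smallest weight of an $\epsilon$-lc weighted blow up is due to Chen~\cite{Che19} in dimension at most three and to Sankaran and Santos~\cite{SS19} in general; Lemma~\ref{lattice}(1) is a sharp form of it for surfaces. Comparing multiplicities with thresholds follows~\cite{dFEM04} and~\cite{Liu18}. Lemmas~\ref{lower} and~\ref{upper} are suggested by the conjecture of de Borbon and Spotti that local Euler numbers are normalized volumes divided by four (see~\cite{Li18}); we do not assume it. The potential in Proposition~\ref{picard} is modelled on the stringy Euler number~\cite{Bat99}, and bounding the degree of a boundary by a volume is an idea of~\cite{HMX13}.

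\section{Preliminaries}

This section fixes notation and lists the results that we quote. We work over $\cc$ and follow~\cite{KM98} and~\cite{Kol13}.

\begin{definition}
A \emph{pair} $(X,D)$ consists of a normal projective surface and a $\qq$-divisor with coefficients in $[0,1]$ such that $K_X+D$ is $\qq$-Cartier. We also consider germs of pairs. The \emph{standard coefficients} are the numbers $1-\frac1m$ with $m\in\zz_{\geq1}$. A pair is of \emph{general type} if $K_X+D$ is big.

We write $A_{X,D}(F)$ for the log discrepancy of a prime divisor $F$, and extend it linearly to positive multiples of $\ord_F$. So extended, it is preserved by finite crepant covers~\cite[Proposition 5.20]{KM98}. The pair is \emph{$\epsilon$-klt} if $A_{X,D}(F)>\epsilon$ for every prime divisor $F$ on or over $X$.
\end{definition}

\begin{definition}
A class of pairs is \emph{log bounded} if the couples $(X,D_{\rm red})$ are fibers of one family over a base of finite type. It \emph{forms a bounded family} if, in addition, only finitely many coefficients occur. For $\epsilon$-klt pairs with standard coefficients the two notions agree.
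\end{definition}

\begin{notation}\label{step}
We put $c_1^2(X,D)=(K_X+D)^2$. A \emph{step} of the MMP of a klt pair is a morphism $f\colon(X,D)\to(X',D')$, with $D'=f_*D$, which contracts one curve $E\simeq\pp^1$ to a point $x_0$ and satisfies
\[
K_X+D=f^*(K_{X'}+D')+aE,\qquad a>0.
\]
We denote by $1-\gamma$ the coefficient of $E$ in $D$, so that $0<\gamma\leq1$. If $(X,D)$ is $\epsilon$-klt, so is $(X',D')$. For a pair of general type, finitely many steps lead to the minimal model. The pull-back of its log canonical divisor is the positive part $P$ of $K_X+D=P+N$. Thus $c_1^2(X,D)=P^2+N^2$ and $N^2\leq0$.
\end{notation}

\begin{theorem}\label{quoted}
Let $I$ be a DCC set.
\begin{enumerate}
\item \cite[Theorem 7.7]{Ale94} The $\epsilon$-klt pairs with coefficients in $I$, $K_X+D$ nef and big, and $(K_X+D)^2\leq R$ are log bounded.
\item \cite[Theorem 1.3]{HMX14} There is $m=m(I)$ such that $|\lfloor m(K_X+D)\rfloor|$ defines a birational map for every log canonical pair of general type with coefficients in $I$.
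\end{enumerate}
\end{theorem}

Next we recall the second Chern number, following~\cite[Sections 1--3]{Lan03}.

\begin{definition}\label{euler}
Let $x\in(X,D)$ be a germ. Take a log resolution $\widetilde X$ with reduced exceptional curve $F=\sum F_j\neq0$ over $x$, and let $\widetilde D$ be the strict transform of $D$. Take a smooth Kawamata cover $Z\to\widetilde X$, of degree $d$, on which $\widetilde D$ becomes integral. Let $g\colon Z\to Z_0$ be the birational part of the Stein factorization of $Z\to X$.

Let $\mathcal E$ be the bundle on $Z$ generated by the pull-backs of $z_1^{-d_1}dz_1$ and $z_2^{-d_2}dz_2$ wherever $\widetilde D+F=d_1\{z_1=0\}+d_2\{z_2=0\}$ in local coordinates. Put $\mathcal E_n=S^{2n}\mathcal E\otimes(\det\mathcal E)^{-n}$. For a bundle $\mathcal G$ on $Z$, let $c_1(g,\mathcal G)$ be the $g$-exceptional $\qq$-divisor numerically equivalent to $\det\mathcal G$ over $Z_0$, and let
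\[
\chi(g,\mathcal G)=\dim\big((g_*\mathcal G)^{**}/g_*\mathcal G\big)+\dim R^1g_*\mathcal G .
\]
The \emph{local Euler number}, which is independent of the choices, is
\[
e(x;X,D)=-\frac1{4d}\Big(c_1(g,\mathcal E)^2+3\liminf_{n\to\infty}\frac{\chi(g,\mathcal E_n)}{n^3}\Big).
\]
The number $c_2(X,D)$ is the integral of the constructible function $x\mapsto e(x;X,D)$ against the topological Euler characteristic~\cite[Theorem 3.6]{Lan03}.
\end{definition}

\begin{remark}\label{chi}
By the long exact sequence of cohomology, $\chi(g,\cdot)$ is subadditive in short exact sequences of bundles. For a line bundle, Morales' asymptotic Riemann--Roch formula (see~\cite{Wah93}) gives $\chi(g,\mathcal L^j)=-\frac12j^2c_1(g,\mathcal L)^2+O(|j|+1)$. If $g$ factors as $Z\xrightarrow{\alpha}Z_1\to Z_0$ with $Z_1$ normal, then $\chi(g,\mathcal G)\geq\chi(\alpha,\mathcal G)$ by~\cite[Lemma 1.4]{Lan03}.
\end{remark}

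\begin{theorem}[{\cite[Theorem 0.1, (0.2), Lemma 7.1, Theorem 8.3]{Lan03}}]\label{langer}
Let $(X,D)$ be log canonical.
\begin{enumerate}
\item If a multiple of $K_X+D$ is effective, then $3c_2(X,D)\geq c_1^2(X,D)$.
\item We have $e(x;X,D)\leq1$. At a normal crossing point with coefficients $d_1,d_2\geq 0$, we have $e(x;X,D)=(1-d_1)(1-d_2)$.
\item A finite crepant cover of germs of pairs multiplies $e$ by its degree.
\end{enumerate}
\end{theorem}

\begin{remark}\label{chart}
\'Etale locally, a klt germ $x\in(X,D)$ is the quotient of a smooth germ $0\in U$ by a finite group $G$, in such a way that $K_X+D$ pulls back to $K_U+\Delta$ with $\Delta\geq0$. If $D$ has standard coefficients, we can arrange that $\Delta=0$ (see~\cite{Kob90} and~\cite{Meg99}). In that case $e(x;X,D)=1/|G|$, so $c_2$ is the orbifold Euler number used in~\cite{Mor17}.
\end{remark}

\begin{notation}
Given coordinates $z_1,z_2$ on a smooth germ, $v_{p,q}$ is the monomial valuation with $v_{p,q}(z_1)=p$ and $v_{p,q}(z_2)=q$. A \emph{Koll\'ar component} of a klt germ $x\in(X,D)$ is the irreducible exceptional curve $S$ of a birational morphism $W\to X$ such that $(W,D_W+S)$ is plt, where $D_W$ is the strict transform. These valuations have volumes $\vol(v_{p,q})=1/(pq)$ and $\vol(\ord_S)=-S^2$. For an $\mathfrak m_x$-primary ideal $\mathfrak a$ and a valuation $v$ centered at $x$, the inclusions $\mathfrak a^k\subset\{v\geq kv(\mathfrak a)\}$ show that the Hilbert--Samuel multiplicity satisfies
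\begin{equation}\label{mult}
\mult(\mathfrak a)\geq v(\mathfrak a)^2\vol(v).
\end{equation}
\end{notation}

\begin{theorem}\label{kollar}
Let $x\in(X,D)$ be a klt germ and $\mathfrak a$ an $\mathfrak m_x$-primary ideal.
\begin{enumerate}
\item The log canonical threshold of $\mathfrak a$ is computed by a Koll\'ar component. Under a finite crepant cover of germs of pairs, the preimage of a Koll\'ar component is irreducible (see~\cite[Section 2.3]{LX20} and the proof of~\cite[Lemma 1]{Xu14}).
\item If $X$ is smooth, every divisor computing this threshold is obtained by a weighted blow up in suitable coordinates~\cite[Theorem 1]{Kaw17}.
\end{enumerate}
\end{theorem}

\section{Proof of the Chern Number Inequality}

In this section we prove Theorem~\ref{miyaoka}. We first estimate local Euler numbers, then solve a problem about lattices in the plane, and finally reduce an arbitrary step of the MMP to that problem.

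\begin{lemma}\label{lower}
Let $x\in(X,D)$ be a klt germ, and let $E$ be a smooth curve through $x$ with coefficient $1-\gamma\geq0$ in $D$. Let $d_x$ be the coefficient at $x$ of the different of $(X,D+\gamma E)$ on $E$. Then $e(x;X,D)\geq\gamma(1-d_x)$.
\end{lemma}

\begin{proof}
In Definition~\ref{euler}, take $\widetilde X$ to be a log resolution of $D+E$. Let $h$ be a function whose divisor on $X$ is a positive multiple of $E$. Near a point of $F$, with $\{z_1=0\}\subset F$, we have
\[
\frac{dh}h=n_1\frac{dz_1}{z_1}+n_2\frac{dz_2}{z_2}+(\text{a regular form}).
\]
Here $n_1>0$, and $n_2\neq0$ exactly when $\{z_2=0\}$ is a component of $F+\widetilde E$. Hence $dh/h$ generates a subbundle of $\mathcal E$ away from $\widetilde E$, and $z_2^\gamma\,dh/h$ does so along $\widetilde E=\{z_2=0\}$. We obtain an exact sequence $0\to\mathcal L\to\mathcal E\to\mathcal M\to0$, where $\mathcal L$ and $\mathcal M$ are the pull-backs of $-\gamma\widetilde E$ and $K_{\widetilde X}+\widetilde D+\gamma\widetilde E+F$.

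Put $l=c_1(g,\mathcal L)$ and $m=c_1(g,\mathcal M)$. The divisor $m$ is the pull-back of $\sum A_{X,D+\gamma E}(F_j)F_j$. If $F_1$ is the curve meeting $\widetilde E$, then
\[
l\cdot m=-d\gamma A_{X,D+\gamma E}(F_1)=-d\gamma(1-d_x).
\]
The bundle $\mathcal E_n$ has a filtration with quotients $(\mathcal L\otimes\mathcal M^{-1})^j$ for $|j|\leq n$. By Remark~\ref{chi}, $\chi(g,\mathcal E_n)\leq-\frac13n^3(l-m)^2+O(n^2)$. Therefore
\[
e(x;X,D)\geq-\frac{(l+m)^2-(l-m)^2}{4d}=\gamma(1-d_x).\qedhere
\]
\end{proof}

\begin{lemma}\label{upper}
Let $0\in(U,\Delta)$ be a klt germ with $U$ smooth. In any coordinates and for all $p,q\in\qq_{>0}$, we have $e(0;U,\Delta)\leq A_{U,\Delta}(v_{p,q})^2/(4pq)$.
\end{lemma}

\begin{proof}
We may assume that $p$ and $q$ are integers. Let $S\subset W$ be a Koll\'ar component computing the threshold of the ideal $(z_1^q,z_2^p)$. This ideal has multiplicity $pq$ and threshold at most $A_{U,\Delta}(v_{p,q})/(pq)$. So~\eqref{mult} gives
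\[
A_{U,\Delta}(S)^2(-S^2)\leq A_{U,\Delta}(v_{p,q})^2/(pq).
\]

Compute $e(0;U,\Delta)$ on a log resolution which dominates $W$, and let $w_i\in S$ be the points over which it is not an isomorphism. The same bundle $\mathcal E$ computes the numbers $e(w_i;W,\Delta_W+S)$, using the Stein factorization $\alpha$ of $Z\to W$. The divisor $c_1(g,\mathcal E)$ is the orthogonal sum of $c_1(\alpha,\mathcal E)$ and the pull-back of $A_{U,\Delta}(S)S$. Since $\chi(g,\mathcal E_n)\geq\chi(\alpha,\mathcal E_n)$, we get
\[
e(0;U,\Delta)\leq\tfrac14A_{U,\Delta}(S)^2(-S^2)+\sum_ie(w_i;W,\Delta_W+S).
\]
At $w_i$ the plt pair $(W,S)$ is a cyclic quotient of $(\cc^2,\{z=0\})$. Extracting roots of $z$ gives log canonical crepant covers of $(W,\Delta_W+S)$ of arbitrarily large degree. By Theorem~\ref{langer}(2) and (3), every term of the last sum is at most zero.
\end{proof}

\begin{notation}
For real numbers $1<s\leq t$ we write
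\[
\sigma(s,t)=\frac{st-s-t}{(s+t-1)^2},\quad u=\frac{s-1}t,\quad u'=\frac{t-1}s,\quad \delta=1-uu'=\frac{s+t-1}{st}.
\]
Then $\phi_{s,t}=\max\{\ell_1,\ell_2\}$, where $\ell_1(p,q)=p-uq$ and $\ell_2(p,q)=q-u'p$.
\end{notation}

\begin{lemma}\label{lattice}
Let $1<s\leq t$ and $\epsilon\in(0,1)$. Let $\Gamma\supseteq\zz^2$ be a lattice such that $\phi_{s,t}>\epsilon$ at every nonzero point of $\Gamma\cap\rr_{\geq0}^2$.
\begin{enumerate}
\item We have $u<1-\epsilon$, $\delta>\epsilon^2$ and $s<(2-\epsilon)/\epsilon^2$.
\item If $\Gamma\neq\zz^2$ and $st>s+t$, then $\epsilon<\frac12$ and $\delta>2\epsilon^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The first inequality holds because $\phi_{s,t}(1,1)=1-u$. The parallelogram $\Pi=\{|\ell_1|\leq\epsilon,\ |\ell_2|\leq\epsilon\}$ has area $4\epsilon^2/\delta$. By hypothesis, a nonzero point of $\Gamma\cap\Pi$ has the form $\pm(p,-q)$ with $p,q>0$. It is not integral, since $p<p+uq\leq\epsilon$. Minkowski's theorem gives $\delta>\epsilon^2$. Finally, $s=(1+u)/\delta$.

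(2) Suppose that the statement fails. After lowering $\epsilon$ if necessary, either $\epsilon=\frac12$ or $\delta\leq2\epsilon^2$. We first find a point $(p,-q)\in\Gamma\cap\Pi$ with $p,q>0$. If $\delta\leq2\epsilon^2$, it exists by Minkowski's theorem, as $\Gamma$ has covolume at most $\frac12$. If $\epsilon=\frac12$, take a point of $\Gamma\setminus\zz^2$ in $[-\frac12,\frac12]^2$. It has the form $\pm(p,-q)$ with $p,q>0$, because $\phi_{s,t}$ is at most the larger coordinate on $\rr^2_{\geq0}$. At $(p,1-q)$ we have $\ell_1\leq\frac12$, so $\ell_2>\frac12$ there, that is, $q+u'p<\frac12$. Symmetrically $p+uq<\frac12$. Thus $(p,-q)\in\Pi$.

The numbers $r_1=p+uq$ and $r_2=q+u'p$ lie in $(0,\epsilon]$. Let $j=\lfloor1/r_2\rfloor$. The point $(jp,1-jq)$ belongs to $\Gamma\cap\rr^2_{\geq0}$, and there $\ell_2=1-jr_2<\epsilon$. Hence $\ell_1=jr_1-u>\epsilon$, which gives $r_1/r_2>\epsilon+u$. Symmetrically $r_2/r_1>\epsilon+u'$, so
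\begin{equation}\label{product}
(\epsilon+u)(\epsilon+u')<1 .
\end{equation}
Now $u+u'\geq(2st-s-t)/(st)>1$. So~\eqref{product} yields $\delta>\epsilon+\epsilon^2>2\epsilon^2$, and therefore $\epsilon=\frac12$. With $T=s+t$, inequality~\eqref{product} becomes $2(T-1)(T-2)<3st$. But $T<st\leq T^2/4$ implies $T>4$, and then $2(T-1)(T-2)>\frac34T^2\geq3st$. This is a contradiction.
\end{proof}

\begin{notation}
We put $\zeta(u,\eta)=\dfrac u{(1+u)(1+u-\eta)}$ and $g_\eta(z)=(1-\eta)z-\eta^2z^2$, and we define $\kappa(\epsilon,\eta)=g_\eta\big(\zeta(1-\epsilon,\eta)\big)$.
\end{notation}

\begin{lemma}\label{monotone}
Let $0<\eta\leq\epsilon\leq\frac12$, and let $1<s\leq t$ satisfy $u\leq1-\epsilon$. Suppose that
\[
V\geq\frac{(s+t-1)^2}{st},\qquad b\geq\frac1{s+t-1},\qquad Vb\geq\eta .
\]
Then $1/V-b-b^2\leq\kappa(\epsilon,\eta)$. In particular, $\sigma(s,t)\leq\kappa(\epsilon,\eta)$ if $\delta\geq\eta$.
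\end{lemma}

\begin{proof}
The function $\zeta(u,\eta)$ increases with $\eta$, and it increases with $u$ while $u^2\leq1-\eta$. So $\zeta(u,\eta)\leq\zeta(1-\epsilon,\eta)<1$. As $g_\eta$ is increasing on $[0,1]$, it suffices to prove that $1/V-b-b^2\leq g_\eta(\zeta(u,\eta))$. Note that $\zeta(u,\delta)=st/(s+t-1)^2$.

If $\delta\leq\eta$, then $1/V\leq\zeta(u,\delta)\leq\zeta(u,\eta)$. Since $b\geq\eta/V$, we have $1/V-b-b^2\leq g_\eta(1/V)$, and we are done.

If $\delta\geq\eta$, we use $1/V-b-b^2\leq\sigma(s,t)=g_\delta(\zeta(u,\delta))$. The right side equals $p+q-p^2-pq-q^2$ with $p=u/(1+u-\delta)$ and $q=1/(1+u)$. Because $p+q>1$, it decreases with $p$, hence with $\delta$ when $u$ is fixed. So it is at most $g_\eta(\zeta(u,\eta))$.
\end{proof}

\begin{lemma}\label{values}
The minimum defining $\lambda(\epsilon)$ exists, and statements {\rm(a)} and {\rm(b)} of Theorem~\ref{main} hold. For each $\epsilon<\frac12$ there is $\epsilon_0\in(0,\epsilon]$ with $\kappa(\epsilon_0,2\epsilon_0^2)\leq1/\lambda(\epsilon)$.
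\end{lemma}

\begin{proof}
Take $s\leq t$ in the definition. We have $s<2/\epsilon^2$ by Lemma~\ref{lattice}, and $1/\sigma(s,t)>t/s$. So only finitely many competitors have value below a given bound.

(a) Lemmas~\ref{lattice} and~\ref{monotone} give $1/\lambda(\epsilon)\leq\kappa(\epsilon,\epsilon^2)=1/\Lambda(\epsilon)$. Next, consider
\begin{equation}\label{extremal}
(s,t)=\big(n(2n-1),\,n(2n+1)\big).
\end{equation}
Here $u=1-\frac1n$ and $u'=1+\frac1n$. The positive function $\phi_{s,t}$ takes values in $\frac1n\zz$ on $\zz^2_{\geq 1}$, so $\mld(s,t)=\frac1n$. Also $\sigma(s,t)=1/\Lambda(\frac1n)$. This proves the upper bound. It is an equality near $\frac1n$, because $\Lambda$ is continuous and $\lambda$ takes finitely many values on $[\frac1{n+1},\frac1n)$.

To compute $\mld(s,t)$ in other cases, subdivide the quadrant into unimodular cones using the ray of $(s,t)$, and evaluate $\phi_{s,t}$ at the generators. The interior generators are as follows.
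\[
\begin{array}{c|l|c}
(s,t)&\text{generators}&\mld(s,t)\\ \hline
(2,3)&(1,1),(2,3),(1,2)&2/3\\
(3,5)&(1,1),(2,3),(3,5),(1,2)&3/5\\
(7,10)&(1,1),(3,4),(5,7),(7,10),(2,3),(1,2)&2/5\\
(8,11)&(1,1),(3,4),(8,11),(5,7),(2,3),(1,2)&4/11\\
(17,22)&(1,1),(4,5),(7,9),(17,22),(10,13),(3,4),(2,3),(1,2)&3/11
\end{array}
\]

(b) Suppose that $\mld(s,t)>\frac12$, and let $j=\lfloor t/s\rfloor$. From $\phi_{s,t}(1,j)=1-ju$ we get $2j(s-1)<t\leq js+s-1$. If $s\geq3$, this forces $j=1$ and $t=2s-1$. Then $\phi_{s,t}(1,2)=2/s$, so $(s,t)=(3,5)$ and $\sigma=\frac17$. If $s=2$, then $t=2j+1$, and
\[
\mld(s,t)\leq\frac{j+1}{2j+1},\qquad\sigma(s,t)=\frac{2j-1}{(2j+2)^2}<\frac17 .
\]
The only competitor with $\mld>\frac35$ is $(2,3)$, and $\sigma(2,3)=\frac1{16}$. This proves (b).

For the last statement, suppose first that $\frac1{n+1}\leq\epsilon<\frac1n$ with $n\geq4$, and take $\epsilon_0=\frac1{n+1}$. Dropping the quadratic term of $g_\eta$, we get
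\[
\kappa(\epsilon_0,2\epsilon_0^2)\leq\frac14-\frac{5n-1}{4(4n^3+8n^2+n-1)}\leq\frac14-\frac{12n^2+1}{4(4n^2-1)^2}=\frac1{\Lambda(1/n)} .
\]
The middle inequality is equivalent to $n^3(32n^2-112n-56)+12n^2+4n\geq0$, which holds for $n\geq4$. The remaining range is covered by the next table. In each row, $\epsilon_0$ is the left end of the interval and $\mld(s,t)$ is its right end.
\[
\begin{array}{c|c|c|c}
\epsilon&(s,t)&\sigma(s,t)&\kappa(\epsilon_0,2\epsilon_0^2)\\ \hline
{[1/4,3/11)}&(17,22)&335/1444>0.231&<0.230\\
{[3/11,1/3)}&(15,21)&279/1225>0.227&<0.226\\
{[1/3,4/11)}&(8,11)&69/324>0.212&<0.212\\
{[4/11,2/5)}&(7,10)&53/256>0.207&<0.203\\
{[2/5,1/2)}&(6,10)&44/225>0.195&<0.191
\end{array}
\]
In every row $\kappa(\epsilon_0,2\epsilon_0^2)<\sigma(s,t)\leq1/\lambda(\epsilon)$.
\end{proof}

\begin{proposition}\label{local}
Let $f\colon(X,D)\to(X',D')$ be a step of the MMP of an $\epsilon$-klt pair. Then
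\[
\sigma(f):=\frac{c_2(X',D')-c_2(X,D)}{c_1^2(X',D')-c_1^2(X,D)}\leq\frac1{\lambda_0(\epsilon)} .
\]
If $D$ has standard coefficients, then $\sigma(f)\leq1/\lambda(\epsilon)$.
\end{proposition}

\begin{proof}
We use Notation~\ref{step}, and we may assume that $\sigma(f)>0$. The denominator of $\sigma(f)$ is $a^2(-E^2)$. By Lemma~\ref{lower} and adjunction, the curve $E$ contributes to $c_2(X,D)$ at least
\[
\gamma\Big(2-\sum_{x\in E}d_x\Big)=-\gamma(K_X+D+\gamma E)\cdot E=\gamma(a+\gamma)(-E^2).
\]
Write $x_0\in(X',D')$ as a quotient of $0\in(U,\Delta)$ by $G$ as in Remark~\ref{chart}, with $\Delta=0$ if the coefficients are standard. Put
\[
\nu=e(0;U,\Delta)=|G|\,e(x_0;X',D'),\qquad V=|G|a^2(-E^2),\qquad b=\gamma/a .
\]
What we have shown is that
\begin{equation}\label{basic}
\sigma(f)\leq\nu/V-b-b^2 .
\end{equation}
In particular $\nu>0$.

Take $n$ large and divisible, and let $\mathfrak a=f_*\mathcal O_X(-naE)$, so that $\mathfrak a\mathcal O_X=\mathcal O_X(-naE)$. The ideal $\mathfrak b=\mathfrak a\mathcal O_U$ has multiplicity $n^2V$. For every divisorial valuation $w$ on $U$,
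\[
A_{X,D}(w|_X)=A_{U,\Delta}(w)-w(\mathfrak b)/n .
\]
Since $(X,D)$ is klt, the threshold of $\mathfrak a^{1/n}$ on $(X',D')$ has the form $1+1/c$ with $c>0$. Testing it on $E$ gives $b\geq1/c$.

Let $S$ be a Koll\'ar component computing this threshold. By Theorem~\ref{kollar}, its preimage over $U$ defines a $G$-invariant valuation $v$ which is monomial in some coordinates $z_1,z_2$. Scale it so that $A_{X,D}(v|_X)=1$, and write $v=v_{s,t}$ with $s\leq t$ rational. Then
\[
v(\mathfrak b)=nc,\qquad A_{U,\Delta}(v)=1+c,\qquad v(\Delta)=s+t-1-c .
\]
By~\eqref{mult} we have $V\geq c^2/(st)$, so~\eqref{basic} gives
\begin{equation}\label{toric}
\sigma(f)\leq(\nu st-c-1)/c^2 .
\end{equation}
On the local ring of $U$ we have $v_{p,q}\geq\min\{p/s,q/t\}\,v$. Applying this to $\Delta$ and to $\mathfrak b$, we find
\begin{align}
A_{U,\Delta}(v_{p,q})&\leq p+q-(s+t-1-c)\min\{p/s,q/t\},\label{below}\\
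A_{X,D}(v_{p,q}|_X)&\leq\phi_{s,t}(p,q).\label{above}
\end{align}
If $v_{p,q}|_X$ takes integer values, it is a positive integer multiple of some $\ord_F$, and the left side of~\eqref{above} exceeds $\epsilon$. In particular $\mld(s,t)>\epsilon$. We need two claims.

\begin{claim}\label{general}
We have $s>1$ and $1/\sigma(f)\geq4+4s/(s-1)^2$.
\end{claim}

\begin{claim}\label{dichotomy}
Suppose that $D$ has standard coefficients. Then either $s$ and $t$ are integers, or $\epsilon<\frac12$ and $Vb>2\epsilon^2$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{general}]
Suppose that $c\geq2s-1$. Take $p=s$ and $q=st/(1+c-s)\leq t$. The right side of~\eqref{below} is $2s$, so Lemma~\ref{upper} gives $\nu\leq(1+c-s)/t$. By~\eqref{toric},
\begin{equation}\label{quadratic}
\sigma(f)\leq\frac{s-1}c-\frac{s^2-s+1}{c^2}.
\end{equation}
Suppose that $c\leq2s-1$. Lemma~\ref{upper} applied to $v$ gives $\nu\leq(1+c)^2/(4st)$, so $\sigma(f)\leq\frac14-\frac1{2c}-\frac3{4c^2}$. This bound increases with $c$ and agrees with~\eqref{quadratic} at $c=2s-1$.

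In both cases, \eqref{quadratic} holds for some positive value of $c$. Hence $s>1$, and maximizing over $c$ gives $\sigma(f)\leq(s-1)^2/\big(4(s^2-s+1)\big)$.
\end{proof}

\begin{proof}[Proof of Claim~\ref{dichotomy}]
Now $\Delta=0$, $\nu=1$ and $c=s+t-1$. So~\eqref{toric} reads $\sigma(f)\leq\sigma(s,t)$, and thus $st>s+t$. Also $Vb\geq c/(st)=\delta$. We distinguish three cases.

\smallskip\noindent\emph{Case 1: $G$ is not trivial.}
Let $G_0\subset G$ be a nontrivial cyclic subgroup, and decompose $z_1$ and $z_2$ into $G_0$-eigenfunctions. Some summand $z_1'$ of $z_1$ and some summand $z_2'$ of $z_2$ are again coordinates. As $v$ is invariant, $v(z_1')\geq s$ and $v(z_2')\geq t$. So the monomial valuation $v'$ with weights $(s,t)$ in the new coordinates satisfies $v'\leq v$. The valuation ideals of $v'$ and $v$ have the same colengths, hence $v'=v$.

We may therefore assume that a generator of $G_0$ multiplies $z_j$ by $\exp(2\pi i\alpha_j)$, where $(\alpha_1,\alpha_2)\in\qq^2\setminus\zz^2$. Let $\Gamma=\zz^2+\zz(\alpha_1,\alpha_2)$. For nonzero $(p,q)\in\Gamma\cap\rr^2_{\geq0}$, the valuation $v_{p,q}$ takes integer values on invariant functions. So $\phi_{s,t}(p,q)>\epsilon$ by~\eqref{above}. Lemma~\ref{lattice}(2) gives $\epsilon<\frac12$ and $Vb\geq\delta>2\epsilon^2$.

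\smallskip\noindent\emph{Case 2: $G$ is trivial and $S=E$.}
Then $v=\gamma^{-1}\ord_E$ and $\gamma^{-1}$ is an integer. So $s$ and $t$ are integers.

\smallskip\noindent\emph{Case 3: $G$ is trivial and $S\neq E$.}
Here $x_0$ is a smooth point outside $D'$, and we argue near it, along the lines of the proof of~\cite[Theorem 1]{Kaw17}. Let $W\to X'$ be the weighted blow up extracting $S$, with coprime weights $w_1,w_2$. The center of $E$ on $W$ is a point $y\in S$. Put $h=\ord_E(S)$ and $\gamma_1=A_{X,D}(S)>\epsilon$.

Let $H$ be $\frac1n$ times the divisor of a general element of $\mathfrak a$, and let $H_W$ be its strict transform on $W$. Its strict transform on a common resolution of $X$ and $W$ meets no exceptional curve other than $E$. Thus $H_W$ meets $S$ only at $y$, and
\[
\theta:=H_W\cdot S=ha(-E^2),\qquad A_{X',H}(E)=\gamma,\qquad A_{X',H}(S)=\gamma_1 .
\]
The pair $(W,S+(1+1/c)H_W)$ is log canonical and crepant over $X'$. Let $r\in\{1,w_1,w_2\}$ be the order of the quotient singularity $y\in W$. Adjunction on $S$ gives
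\[
\frac1{w_1}+\frac1{w_2}=\Big(1+\frac1c\Big)\theta\leq\frac1r .
\]
Hence $r=1$ and $\theta<1$. In particular $h$ and $k=A_{W,S}(E)$ are positive integers.

By inversion of adjunction, $(W,S+\theta^{-1}H_W)$ is log canonical at $y$. So $\ord_E(H_W)\leq\theta k$. Since $k\geq1\geq\gamma$, we obtain
\[
\gamma=k+h\gamma_1-\ord_E(H_W)\geq h\gamma_1+(1-\theta)k\geq h\gamma_1+(1-\theta)\gamma .
\]
That is, $\gamma\theta\geq h\gamma_1$. Consequently
\[
Vb=\gamma a(-E^2)=\gamma\theta/h\geq\gamma_1>\epsilon .
\]
It remains to show that $\epsilon<\frac12$, for then $Vb>\epsilon>2\epsilon^2$.

Suppose that $\epsilon\geq\frac12$. Then $D=0$, and $h\gamma_1<1$ forces $h=1$. Resolve the singularities of $W$ and blow up the centers of $E$ until $E$ appears. As $h=1$, the last center lies on only one component of the total transform of $S$. The surface $X$ is obtained by contracting all the exceptional curves except $E$, so it has at most one singular point on $E$. Then $E$ contributes more than $1=e(x_0;X',0)$ to $c_2(X,0)$. This contradicts $\sigma(f)>0$.
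\end{proof}

We return to the proposition. By Lemma~\ref{lattice}(1), $s<s_0:=(2-\epsilon)/\epsilon^2$. Claim~\ref{general} then gives
\[
1/\sigma(f)\geq4+4s_0/(s_0-1)^2=\lambda_0(\epsilon).
\]
Suppose that the coefficients are standard. If $s$ and $t$ are integers, then $\sigma(f)\leq\sigma(s,t)\leq1/\lambda(\epsilon)$ by the definition of $\lambda(\epsilon)$. Otherwise, take $\epsilon_0$ from Lemma~\ref{values}. We have $u<1-\epsilon_0$ by Lemma~\ref{lattice}(1) and $Vb>2\epsilon_0^2$ by Claim~\ref{dichotomy}. So~\eqref{basic} and Lemma~\ref{monotone} give $\sigma(f)\leq\kappa(\epsilon_0,2\epsilon_0^2)\leq1/\lambda(\epsilon)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{miyaoka}]
Along the MMP, $c_1^2$ increases by $-N^2$ in total. By Proposition~\ref{local}, $c_2$ increases by at most $-N^2/\lambda_0(\epsilon)$, and by at most $-N^2/\lambda(\epsilon)$ for standard coefficients. On the minimal model, $c_2\geq\frac13P^2$ by Theorem~\ref{langer}(1).
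\end{proof}

\section{Proof of Boundedness}

We begin with the examples showing that our ranges cannot be enlarged. Then we bound the Picard number and deduce Theorems~\ref{main}, \ref{dcc} and~\ref{steps}.

\begin{example}\label{ball}
The finite \'etale covers of a smooth compact ball quotient satisfy $3c_2=c_1^2>0$, and their volumes are unbounded. So $\mathcal F(\lambda,R,\epsilon)$ is unbounded for all $\lambda\leq3$ and $R>0$.
\end{example}

\begin{example}\label{blowups}
Fix a smooth surface $Z$ with $K_Z$ ample, a smooth ample curve $C\subset Z$, and a rational number $\theta\in(0,1]$. Let $s,t$ be positive integers with greatest common divisor $n$. At each of $k$ points of $C$, choose coordinates with $C=\{z_2=0\}$ and blow up with weights $(s/n,t/n)$. Give the exceptional curves the coefficient $1-\frac1n$, and the strict transform of $C$ the coefficient $1-\theta$. We obtain pairs $(X_k,D_k)$ of general type with unbounded Picard number.

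These pairs are locally toric. Their log discrepancy function is linear on two cones, with values $1,1,\theta$ at $(1,0),(s,t),(0,1)$. It is at least $\theta\phi_{s,t}$, so the pairs are $\epsilon$-klt for $\epsilon<\theta\mld(s,t)$. By Theorem~\ref{langer}(2) and (3), each blow up lowers $c_2$ and $c_1^2$ respectively by
\[
\theta-\frac\theta s-\frac1t\qquad\text{and}\qquad\frac{(s+\theta t-1)^2}{st}.
\]
The ratio of these numbers is $\sigma(s,\theta t)$. If $\lambda\sigma(s,\theta t)\geq1$, then $\lambda c_2-c_1^2$ is bounded above independently of $k$.

First take $\theta=1$, and let $(s,t)$ attain the minimum $\lambda(\epsilon)<\infty$. We see that $\mathcal F(\lambda,R,\epsilon)$ is unbounded for $\lambda\geq\lambda(\epsilon)$ and $R$ large. If $Z$ is a ball quotient, these pairs give equality in the second statement of Theorem~\ref{miyaoka}.

Next, for small $\epsilon$, take $(s,t)$ as in~\eqref{extremal} with $n=\lfloor1/\epsilon\rfloor-2$, and take $\theta=s/t$. Then $\theta\mld(s,t)>\frac1{n+2}\geq\epsilon$. So log boundedness fails for $I=\{1-\theta,1-\frac1n\}$ and
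\[
\lambda=\frac1{\sigma(s,s)}=4+\frac{4s+1}{s(s-2)}=4+2\epsilon^2+O(\epsilon^3).
\]
\end{example}

\begin{example}
The DCC hypothesis cannot be dropped. Let $C$ be a curve of genus $g>4$. On $\pp^1\times C$, give four curves $\{p_i\}\times C$ the coefficient $\frac12+\frac1g$. These pairs are $\frac14$-klt and of general type, with $0<c_1^2=2c_2<16$. Their irregularity is unbounded.
\end{example}

\begin{proposition}\label{picard}
Let $I$ be a DCC set, and let $(X,D)$ be an $\epsilon$-klt pair of general type with coefficients in $I$. If $\pi\colon Y\to X$ is the minimal resolution, then
\[
\rho(Y)\leq C\epsilon^{-6}(P^2-N^2),
\]
where $C$ depends only on $I$.
\end{proposition}

\begin{proof}
Write $\pi^*(K_X+D)=K_Y+B$. The coefficients of $B$ lie in $[0,1-\epsilon)$. Let $\Sigma$ be the reduced sum of the $\pi$-exceptional curves and the strict transforms of the components of $D$, so that $B\leq\Sigma$. We denote pull-backs to $Y$ by the same letter, and push-forwards by a subscript. We write $\xi\lesssim\xi'$ if $\xi\leq C\xi'$ for a constant $C$ depending only on $I$.

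\begin{claim}\label{model}
There is a birational morphism $Y\to T$ to a smooth surface such that each of the following is $\lesssim P^2$: the Picard number $\rho(T)$, the number $(K_T+B_T)^2$, and the sum of the $\delta$-invariants of the singular points of $\Sigma_T$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{model}]
Take $m$ as in Theorem~\ref{quoted}(2). Let $H$ be the strict transform on $Y$ of a general member of the movable part of $|\lfloor m(K_X+D)\rfloor|$. It is nef and big. The image of the corresponding map is a nondegenerate surface of degree at most $H^2$, so
\[
p_g(Y)\leq h^0(\lfloor m(K_X+D)\rfloor)\leq H^2+2 .
\]
By Kawamata--Viehweg vanishing, $h^0(K_Y+jH)$ is a polynomial of degree two in $j\geq1$. It cannot vanish at all of $1,2,3$, so $K_Y+3H$ is pseudo-effective.

Call a divisor $\Theta$ on $Y$ \emph{controlled} if $C(K_X+D)-\pi_*\Theta$ is pseudo-effective for a constant $C$ depending only on $I$. In that case $\vol(\Theta)\lesssim P^2$. The divisors $K_Y$, $P$ and $H$ are controlled, and so are sums of controlled divisors. Every subdivisor of $\Sigma$ is controlled too, because the positive elements of $I$ have a minimum and
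\[
D=(K_X+D)+3\pi_*H-\pi_*(K_Y+3H).
\]
In particular $1\leq H^2\lesssim P^2$ and $p_g(Y)\lesssim P^2$.

The divisor $L=P+3H$ is nef, and $K_Y+L$ is big. So any curve on which $K_Y+L$ is negative is a $(-1)$-curve with $H$-degree zero. Contracting such curves repeatedly, we reach a smooth surface $T$ on which $Q=K_T+L_T$ is nef. The divisor $H$ descends to $T$, the divisor $Q$ is controlled, and
\[
Q^2=\vol(K_Y+L)\geq P^2 .
\]
Now $M=Q+L$ is nef and controlled, so $Q^2\lesssim P^2$ and $Q\cdot L\lesssim P^2$. From $K_T=Q-L_T$ we get $|Q\cdot K_T|\lesssim P^2$ and $-K_T^2\leq2Q\cdot L\lesssim P^2$. Noether's formula gives
\[
\rho(T)\leq10+10p_g(T)-K_T^2\lesssim P^2 .
\]

Let $\Sigma^+$ be the sum of the components $F$ of $\Sigma$ with $M\cdot F\geq3$. For these, adjunction gives
\[
(K_Y+\Sigma^++M)\cdot F\geq M\cdot F-2\geq\tfrac13M\cdot F .
\]
Hence any curve on which the big divisor $K_Y+\Sigma^++M$ is negative is a $(-1)$-curve disjoint from $\Sigma^+$. After contracting such curves repeatedly, this divisor becomes a nef divisor $Q'$. As $K_Y+M$ is pseudo-effective,
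\[
\tfrac13M\cdot\Sigma^+\leq Q'\cdot\Sigma^+\leq Q'^2=\vol(K_Y+\Sigma^++M)\lesssim P^2 .
\]
The other components $F$ of $\Sigma$ have $H\cdot F=0$ and $Q\cdot F<3$. By the Hodge index theorem, fewer than $\rho(T)$ of them survive on $T$. Therefore both $Q\cdot\Sigma_T$ and the number of components of $\Sigma_T$ are $\lesssim P^2$.

Apply the Hodge inequality $\Theta^2\leq(Q\cdot\Theta)^2/Q^2$ to $K_T+B_T$ and to $K_T+2\Sigma_T$. Both squares are $\lesssim P^2$, and so
\[
8\big(p_a(\Sigma_T)-1\big)=(K_T+2\Sigma_T)^2-K_T^2\lesssim P^2 .
\]
The sum of the $\delta$-invariants is at most $p_a(\Sigma_T)-1$ plus the number of components.
\end{proof}

We now count the blow ups in $Y\to T$. On each intermediate surface, consider the reduced curve formed by the preimage of $\Sigma_T$ and all the curves exceptional over $T$. A \emph{node} is a simple normal crossing point of it which lies on two components. A plane curve singularity with invariant $\delta_x$ has a log resolution with at most $3\delta_x$ blow ups and at most $5\delta_x$ nodes. Indeed, $\delta_x$ blow ups suffice to make the strict transform smooth, and it then meets the reduced exceptional curve with total multiplicity at most $2\delta_x$.

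Factor $Y\to T$ by first blowing up, for as long as possible, points where this curve does not have simple normal crossings. By Claim~\ref{model}, after $\lesssim P^2$ blow ups we reach a surface $Y_0$ with $\lesssim P^2$ nodes. The remaining blow ups
\[
Y=Y_k\to\dots\to Y_1\to Y_0
\]
are centered at simple normal crossing points of the curve, or outside it.

For a curve $F$ on $Y_i$ put $\alpha(F)=A_{X,D}(F)$. As $F$ appears on $Y$, we have $\alpha(F)\in(\epsilon,1]$. Define
\[
\Psi_i=\sum\Big(\frac1{\alpha(F)\alpha(F')}-1\Big)\geq0,
\]
where the sum runs over the nodes on $Y_i$, and $F,F'$ are the two components through the node. Then $\Psi_0\lesssim\epsilon^{-2}P^2$.

Let $E_i$ be the exceptional curve of $Y_i\to Y_{i-1}$, and let $\alpha=\alpha(E_i)$. Let $\alpha',\alpha''$ be the values on the components through the center, where a missing component has value $1$. The divisor $K_{Y_i}+B_{Y_i}$ is the pull-back of $K_{Y_{i-1}}+B_{Y_{i-1}}$ plus $\beta_iE_i$, with $\beta_i=\alpha'+\alpha''-\alpha$. Hence
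\[
\sum_{i=1}^k\beta_i^2\leq(K_T+B_T)^2-(K_Y+B)^2\lesssim P^2-N^2 .
\]
We check that $\Psi_i-\Psi_{i-1}+1\leq\epsilon^{-3}|\beta_i|$ in each of three cases.
\begin{itemize}
\item The center is a node. The left side equals $\beta_i/(\alpha\alpha'\alpha'')$.
\item The center lies on one component. The left side equals $1/(\alpha\alpha')$, and $\beta_i\geq\alpha'>\epsilon$.
\item The center lies on no component. The left side equals $1$, and $\beta_i\geq1$.
\end{itemize}
Summing over $i$, we get
\[
k\leq\Psi_0+\sum_{i=1}^k\epsilon^{-3}|\beta_i|\leq\Psi_0+\frac k2+\frac1{2\epsilon^6}\sum_{i=1}^k\beta_i^2 .
\]
So $k\lesssim\epsilon^{-6}(P^2-N^2)$. Since $\rho(Y)=\rho(Y_0)+k$, the proposition follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{steps}]
By Theorem~\ref{miyaoka} and the inequality $\lambda_0(\epsilon)>4+2\epsilon^2$,
\[
4c_2-c_1^2\geq\frac13P^2+\Big(1-\frac4{\lambda_0(\epsilon)}\Big)(-N^2)\geq\frac{\epsilon^2}3(P^2-N^2).
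\]
Now apply Proposition~\ref{picard}. The MMP has fewer than $\rho(X)\leq\rho(Y)$ steps.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{main} and~\ref{dcc}]
The unboundedness statements are Examples~\ref{ball} and~\ref{blowups}. Statements (a) and (b) were proved in Lemma~\ref{values}.

Let $\lambda_1$ be $\lambda(\epsilon)$ in Theorem~\ref{main} and $\lambda_0(\epsilon)$ in Theorem~\ref{dcc}, and suppose that $3<\lambda<\lambda_1$. For a pair $(X,D)$ in the class, Theorem~\ref{miyaoka} gives
\[
R\geq\lambda c_2-c_1^2\geq\Big(\frac\lambda3-1\Big)P^2+\Big(1-\frac\lambda{\lambda_1}\Big)(-N^2).
\]
So $P^2$ and $-N^2$ are bounded. By Theorem~\ref{quoted}(1), the minimal models are log bounded. By Noetherian induction, so are their minimal resolutions, taken with the exceptional curves and the strict transforms of the boundaries. Let $\pi\colon Y\to X$ and $\Sigma$ be as in Proposition~\ref{picard} and its proof. That proposition shows that $Y$ is obtained from one of these resolutions by a bounded number of point blow ups. Hence the couples $(Y,\Sigma)$ are bounded.

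It remains to descend to $X$. Choose very ample divisors $H$ on the surfaces $Y$ so that the intersection numbers among $H$, $K_Y$ and the components of $\Sigma$ are bounded. The number of components is bounded as well. By Cramer's rule, the coefficients of the effective exceptional divisor $\pi^*\pi_*H-H$ lie in a finite set. So there is a fixed $l\geq1$ for which $l\pi^*\pi_*H$ is integral.

Since $X$ has rational singularities, $L=l\pi_*H$ is Cartier. It is ample by the Nakai--Moishezon criterion. The numbers $L^2$, $L\cdot K_X$, $L\cdot D_{\rm red}$ and $\chi(\mathcal O_X)$ take finitely many values. Polarized normal surfaces with a fixed Hilbert polynomial, together with a reduced curve of bounded degree, are bounded (\cite{Kol85}; see~\cite[3.5 and Lemma 3.7]{Ale94}). Therefore the pairs $(X,D)$ are log bounded.
\end{proof}

\begin{thebibliography}{dFEM04}

\bibitem[Ale94]{Ale94} V.~Alexeev, \emph{Boundedness and $K^2$ for log surfaces}, Internat. J. Math. \textbf{5} (1994), 779--810.

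\bibitem[Bat99]{Bat99} V.~Batyrev, \emph{Non-Archimedean integrals and stringy Euler numbers of log-terminal pairs}, J. Eur. Math. Soc. \textbf{1} (1999), 5--33.

\bibitem[Che19]{Che19} Y.~Chen, \emph{On singularities of threefold weighted blowups}, arXiv:1911.04726.

\bibitem[dFEM04]{dFEM04} T.~de Fernex, L.~Ein and M.~Musta\c{t}\u{a}, \emph{Multiplicities and log canonical threshold}, J. Algebraic Geom. \textbf{13} (2004), 603--615.

\bibitem[HMX13]{HMX13} C.~Hacon, J.~McKernan and C.~Xu, \emph{On the birational automorphisms of varieties of general type}, Ann. of Math. \textbf{177} (2013), 1077--1111.

\bibitem[HMX14]{HMX14} C.~Hacon, J.~McKernan and C.~Xu, \emph{ACC for log canonical thresholds}, Ann. of Math. \textbf{180} (2014), 523--571.

\bibitem[Kaw17]{Kaw17} M.~Kawakita, \emph{Divisors computing the minimal log discrepancy on a smooth surface}, Math. Proc. Cambridge Philos. Soc. \textbf{163} (2017), 187--192.

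\bibitem[Kob90]{Kob90} R.~Kobayashi, \emph{Uniformization of complex surfaces}, Adv. Stud. Pure Math. \textbf{18} (1990), 313--394.

\bibitem[Kol85]{Kol85} J.~Koll\'ar, \emph{Toward moduli of singular varieties}, Compositio Math. \textbf{56} (1985), 369--398.

\bibitem[Kol13]{Kol13} J.~Koll\'ar, \emph{Singularities of the minimal model program}, Cambridge Univ. Press, 2013.

\bibitem[KM98]{KM98} J.~Koll\'ar and S.~Mori, \emph{Birational geometry of algebraic varieties}, Cambridge Univ. Press, 1998.

\bibitem[Lan01]{Lan01} A.~Langer, \emph{The Bogomolov--Miyaoka--Yau inequality for log canonical surfaces}, J. London Math. Soc. \textbf{64} (2001), 327--343.

\bibitem[Lan03]{Lan03} A.~Langer, \emph{Logarithmic orbifold Euler numbers of surfaces with applications}, Proc. London Math. Soc. \textbf{86} (2003), 358--396.

\bibitem[Li18]{Li18} C.~Li, \emph{On the stability of extensions of tangent sheaves on K\"ahler--Einstein Fano/Calabi--Yau pairs}, arXiv:1803.01734.

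\bibitem[LX20]{LX20} C.~Li and C.~Xu, \emph{Stability of valuations and Koll\'ar components}, J. Eur. Math. Soc. \textbf{22} (2020), 2573--2627.

\bibitem[Liu18]{Liu18} Y.~Liu, \emph{The volume of singular K\"ahler--Einstein Fano varieties}, Compos. Math. \textbf{154} (2018), 1131--1158.

\bibitem[Meg99]{Meg99} G.~Megyesi, \emph{Generalisation of the Bogomolov--Miyaoka--Yau inequality to singular surfaces}, Proc. London Math. Soc. \textbf{78} (1999), 241--282.

\bibitem[Miy77]{Miy77} Y.~Miyaoka, \emph{On the Chern numbers of surfaces of general type}, Invent. Math. \textbf{42} (1977), 225--237.

\bibitem[Miy84]{Miy84} Y.~Miyaoka, \emph{The maximal number of quotient singularities on surfaces with given numerical invariants}, Math. Ann. \textbf{268} (1984), 159--171.

\bibitem[Mor17]{Mor17} J.~Moraga, \emph{Bounding singular surfaces via Chern numbers}, arXiv:1705.00256.

\bibitem[SS19]{SS19} G.~K.~Sankaran and F.~Santos, \emph{Blowups with log canonical singularities}, arXiv:1911.06435.

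\bibitem[Wah93]{Wah93} J.~Wahl, \emph{Second Chern class and Riemann--Roch for vector bundles on resolutions of surface singularities}, Math. Ann. \textbf{295} (1993), 81--110.

\bibitem[Xu14]{Xu14} C.~Xu, \emph{Finiteness of algebraic fundamental groups}, Compos. Math. \textbf{150} (2014), 409--414.

\bibitem[Yau77]{Yau77} S.-T.~Yau, \emph{Calabi's conjecture and some new results in algebraic geometry}, Proc. Nat. Acad. Sci. U.S.A. \textbf{74} (1977), 1798--1799.

\end{thebibliography}

\end{document}
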